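\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Hz}{\mathcal{H}_0}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{\textbf{On band edges of a doubly periodic operator in a layer and on its localized perturbations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Schr\"odinger operator in a three-dimensional layer with an arbitrary real doubly periodic potential of the critical class $L_{3/2}$. The boundary conditions are of Dirichlet, Neumann or periodic Robin type. We prove that at every real energy the complex Fermi curve has only isolated singular points. Hence every extremal value of every band function is attained at finitely many quasi-momenta. No genericity, symmetry or smallness is assumed. We deduce that a bounded compactly supported potential creates finitely many eigenvalues in each finite lacuna. For small symmetric localized perturbations the number of eigenvalues is bounded by a constant depending only on the periodic operator and the lacuna. An example shows that the statement on the Fermi curve fails for matrix potentials, even in the plane.
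\end{abstract}

\section{Introduction}

The spectrum of a periodic elliptic operator is a union of bands, and a localized perturbation can create eigenvalues in the lacunas between them. On the axis the picture is complete. Borisov and Gadyl'shin \cite{BG} showed that a small localized perturbation of a very general nature produces at most one eigenvalue near each edge of a lacuna. Behind this result is the fact that in dimension one an edge is attained at a single quasi-momentum. With two or more periods an edge could a priori be attained along a whole curve, and an arbitrarily weak perturbation could then produce infinitely many eigenvalues. The structure of the edges is therefore usually postulated in the study of perturbations, see \cite{B}, \cite{HS} and the survey \cite{Ku}.

The bottom of the spectrum of a periodic Schr\"odinger operator was described in \cite{KS}. For generic potentials the edges of the finite lacunas are simple \cite{KR}, and Tao and Yang \cite{TY} recently proved that generically they are also isolated and non-degenerate. Results of this kind give no information on a prescribed potential. The main unconditional result is the theorem of Filonov and Kachkovskiy \cite{FK}. It says that for a wide class of periodic operators in the plane, with bounded electric potentials, the extrema of all band functions are isolated. For discrete operators see \cite{L1}. It is stressed in \cite{FK} and \cite{TY} that the proof in \cite{FK} is specific to dimension two.

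In the present paper we prove that the extrema are isolated for a three-dimensional problem, the doubly periodic Schr\"odinger operator in a layer. This is the standard model of a crystalline film or of a periodically modulated quantum well. The width of the layer and the lattice are arbitrary, and the potential depends on all three variables in an arbitrary way. It only has to belong to $L_{3/2}$ on the periodicity cell, which is the largest Lebesgue class ensuring semiboundedness. In particular, Coulomb singularities are allowed. We prove more than the statement on extrema: at any given energy there are only finitely many stationary points and crossing points of the band functions.

As in \cite{FK}, we use complex quasi-momenta, an idea going back to Thomas \cite{T} and carried to critical potentials in \cite{Sh}. The study of each irreducible component of a spectral variety near infinity is also a known device, see \cite{FKT}, \cite{L2}. The proof in \cite{FK} uses a complex line on which all points of the free Fermi curve are uniformly separated. In a layer each of the infinitely many transversal modes contributes its own family of points, and this separation is lost. We replace it by an observation from the geometry of numbers. We remove from the plane of imaginary quasi-momenta a thin slit along each rational direction, and these slits turn out to be pairwise disjoint. Outside the slits, a disk and finitely many strips, at most one mode is resonant, and the Fermi curve has no singular points. A curve of singular points must therefore run to infinity inside a single slit or strip. By periodicity it then approaches a complex line exponentially fast, and we exclude this by averaging along the line.

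The paper has two limitations. We do not settle the question for operators periodic in all three directions. Moreover, in contrast to \cite{BG}, our applications concern symmetric perturbations only.

The paper is organized as follows. In the next section we state the problem and the results. The third section contains auxiliary estimates for complex quasi-momenta. In the fourth section we prove the theorems on the Fermi curve and the band functions, and in the fifth section those on perturbations. The last section is devoted to examples.

\section{Formulation of the problem and the main results}

Let $\Pi:=\RR^2\times(0,\ell)$, with points $(x,y)$, $x\in\RR^2$. Let $\Gamma$ be a lattice in $\RR^2$ and
\[
\Lambda:=\{b\in\RR^2:\ b\cdot\gamma\in2\pi\mathbb{Z}\ \text{for all}\ \gamma\in\Gamma\},\quad
\TT:=\RR^2/\Gamma,\quad \Omega:=\TT\times(0,\ell).
\]
We take real functions
\[
V\in L_{3/2}(\Omega),\qquad a_0,\,a_\ell\in L_2(\TT),
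\]
and regard them as $\Gamma$-periodic in $x$. By $\Hz$ we denote the self-adjoint operator in $L_2(\Pi)$ associated with the form
\begin{equation}\label{2.1}
\int_\Pi\big(|\nabla u|^2+V|u|^2\big)\di x\di y+\sum_{y\in\{0,\ell\}}\int_{\RR^2}a_y(x)|u(x,y)|^2\di x.
\end{equation}
The domain of the form is either $W_2^1(\Pi)$ or its subspace of functions vanishing on one or both boundary planes. By the Sobolev embedding and trace theorems, the terms with $V$ and $a_y$ have zero relative form bound. Thus $\Hz=-\Delta+V$, with the Dirichlet or the Robin condition on each plane.

The operator $\Hz$ is the direct integral over $k\in\RR^2/\Lambda$ of the operators
\[
\Hz(k):=(-\iu\nabla_x+k)^2-\frac{\partial^2}{\partial y^2}+V
\]
in $L_2(\Omega)$ with the same boundary conditions. These operators make sense for all $k\in\CC^2$. They have compact resolvents and a common form domain $\mathcal{X}\subseteq W_2^1(\Omega)$, and they constitute a holomorphic family of type (B) \cite[Ch. VII, Sec. 4]{K}. For real $k$ their eigenvalues $\la_1(k)\leqslant\la_2(k)\leqslant\ldots$ are the band functions. The Fermi curve at an energy $\la\in\RR$ is
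\[
F_\la:=\{k\in\CC^2:\ \ker(\Hz(k)-\la)\not=\{0\}\}.
\]
We call a point $k\in F_\la$ \emph{regular} if the kernels of $\Hz(k)-\la$ and of its adjoint are spanned by single functions $u$ and $v$, and the vector
\begin{equation}\label{2.2}
J:=\big((-\iu\nabla_x+k)u,v\big)_{L_2(\Omega)}\in\CC^2
\end{equation}
is non-zero. The remaining points of $F_\la$ are called \emph{singular}, and their set is denoted by $\Sigma_\la$.

Our main results are the following two theorems.

\begin{theorem}\label{th1}
For each $\la\in\RR$ the set $\Sigma_\la$ has no accumulation points in $\CC^2$.
\end{theorem}

\begin{theorem}\label{th2}
For each $\la\in\RR$ there is a finite subset of $\RR^2/\Lambda$ with the following property. If $k$ lies outside this subset and $\la_j(k)=\la$, then the eigenvalue $\la_j(k)$ is simple and $\nabla\la_j(k)\not=0$. In particular, the maximum and the minimum of each band function, and hence the edges of each lacuna, are attained at finitely many points of $\RR^2/\Lambda$.
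\end{theorem}

We proceed to perturbations. For a bounded open set $Q\subset\Pi$ we let
\[
|u|_Q:=\|u\|_{L_2(Q)}+\|\Hz u\|_{L_2(Q)},\qquad u\in\Dom\Hz.
\]
Let $\e$ be a small positive parameter. By analogy with \cite{BG}, we call a family of symmetric operators $\Lp_\e$ defined on $\Dom\Hz$ \emph{localized} if
\begin{equation}\label{2.3}
\Lp_\e u=0\quad\text{outside } Q,\qquad \|\Lp_\e u\|_{L_2(\Pi)}\leqslant C|u|_Q,
\end{equation}
where $Q$ and $C$ are independent of $\e$ and $u$. By the Kato--Rellich theorem, the operator $\mathcal{H}_\e:=\Hz-\e\Lp_\e$ is self-adjoint on $\Dom\Hz$ for small $\e$.

Let $(\mu^-,\mu^+)$ be a finite lacuna in the spectrum of $\Hz$. By Theorem~\ref{th2} the number
\[
N^+:=\sum_{k\in\RR^2/\Lambda}\dim\ker(\Hz(k)-\mu^+)
\]
is finite.

\begin{theorem}\label{th3}
There exists a number $N$, depending only on $\Hz$ and the lacuna, with the following property. For each localized family $\Lp_\e$ and all sufficiently small $\e$, the spectrum of $\mathcal{H}_\e$ in $(\mu^-,\mu^+)$ consists of at most $N$ eigenvalues, counting multiplicity.
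\end{theorem}

\begin{theorem}\label{th4}
Let $U\in L_\infty(\Pi)$ be a real function with bounded support. Then the spectrum of $\Hz-U$ in $(\mu^-,\mu^+)$ consists of finitely many eigenvalues of finite multiplicity. If $0\leqslant U<\mu^+-\mu^-$ and $U>0$ on a non-empty open set, their total multiplicity is at least $N^+$.
\end{theorem}

\begin{remark}
In Theorems~\ref{th3},~\ref{th4} an edge may belong to several band functions, and the effective masses may be infinite.
\end{remark}

\section{Auxiliary statements}

In this section and the next one $\la\in\RR$ is fixed. By $C$ and $c$ we denote inessential positive constants. The product $k\cdot k'$ of vectors in $\CC^2$ is bilinear.

\begin{lemma}\label{lm1}
The set $\Sigma_\la$ is a closed complex analytic subset of $\CC^2$, invariant under the shifts by $\Lambda$.
\end{lemma}

\begin{proof}
The invariance follows by conjugation with $\E^{\iu b\cdot x}$, $b\in\Lambda$. The family $\mathcal{A}(k):=\Hz(k)-\la:\mathcal{X}\to\mathcal{X}^*$ is holomorphic and consists of Fredholm operators of index zero. Near a given point we split off the kernel and the cokernel at this point and take the Schur complement. This gives a holomorphic square matrix $G(k)$. Its right and left null vectors are in one-to-one correspondence with those of $\mathcal{A}(k)$, and the values of $\nabla G(k)$ and $\nabla\mathcal{A}(k)$ on corresponding pairs of null vectors coincide. For $\nabla\mathcal{A}(k)$ this value is $2J$.

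At a singular matrix, the differential of the determinant is non-zero if and only if the corank is one. In that case it is proportional to the evaluation on the pair of null vectors. Hence $\Sigma_\la$ is locally given by the equations $\det G=0$, $\nabla\det G=0$.
\end{proof}

Let $\langle\cdot\rangle$ be the mean value over $x\in\TT$. Consider the operator
\[
-\frac{d^2}{dy^2}+\langle V\rangle(y)-\la\quad\text{in}\quad L_2(0,\ell)
\]
with the boundary conditions of $\Hz$, in which $a_y$ is replaced by $\langle a_y\rangle$. Let $\nu_1<\nu_2<\ldots$ be its eigenvalues and $\varphi_n$ its orthonormal eigenfunctions. The eigenvalues are simple because the boundary conditions are separated. The potential is summable, so the classical asymptotics \cite[Ch. II, Sec. 4]{N} give
\[
\nu_n=\frac{\pi^2}{\ell^2}(n-\alpha)^2+\mathcal{O}(1),\qquad \sup_{n,y}|\varphi_n(y)|<\infty,
\]
where $\alpha\in\{0,\frac12,1\}$ depends on the boundary conditions. Hence there is $g>0$ such that
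\begin{equation}\label{3.1}
|\nu_n-\nu_{m}|\geqslant g|n^2-m^2|\quad\text{for all } n,m.
\end{equation}

We expand functions on $\Omega$ as
\[
u(x,y)=|\TT|^{-1/2}\sum_{b\in\Lambda}\E^{\iu b\cdot x}u_b(y),\qquad u_b(y)=\sum_{n=1}^\infty u_{b,n}\varphi_n(y).
\]
The sesquilinear form of $\Hz(k)-\la$ then reads
\begin{equation}\label{3.2}
\sum_{b,n}d_{b,n}(k)u_{b,n}\overline{v_{b,n}}+w[u,v],\qquad d_{b,n}(k):=(k+b)\cdot(k+b)+\nu_n,
\end{equation}
where
\[
w[u,v]:=\int_\Omega\big(V-\langle V\rangle\big)u\overline{v}\di x\di y+\sum_{y\in\{0,\ell\}}\int_\TT\big(a_y-\langle a_y\rangle\big)u(x,y)\overline{v(x,y)}\di x.
\]
For $k=\xi+\iu\eta$ with real $\xi$, $\eta$ we have
\begin{equation}\label{3.3}
\RE d_{b,n}=|\xi+b|^2-|\eta|^2+\nu_n,\qquad \IM d_{b,n}=2\eta\cdot(\xi+b).
\end{equation}
The space $\mathcal{X}$ is also the form domain of the operator with averaged coefficients. Therefore, for any $k$, it consists exactly of the functions with finite norm
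\[
\|u\|_k:=\Big(\sum_{b,n}\big(1+|d_{b,n}(k)|\big)|u_{b,n}|^2\Big)^{1/2}.
\]
We let
\[
m_b(k):=\min_n|d_{b,n}(k)|,\qquad \mathcal{N}(k,L):=\#\{b\in\Lambda:\ m_b(k)\leqslant L\}.
\]
We shall work with the points $k$ satisfying the condition
\begin{equation}\label{3.4}
\mathcal{N}(k,L)\leqslant C_0L\quad\text{for all}\quad L\geqslant1.
\end{equation}
At such points the critical Sobolev inequalities hold uniformly in $k$.

\begin{lemma}\label{lm2}
For all $k\in\CC^2$, $u\in\mathcal{X}$ and $y\in[0,\ell]$ we have
\begin{equation}\label{3.5}
\sum_b(1+m_b)^{1/2}|u_b(y)|^2\leqslant C\|u\|_k^2.
\end{equation}
If $k$ satisfies (\ref{3.4}), then also
\begin{equation}\label{3.6}
\|u\|_{L_6(\Omega)}+\|u(\cdot,y)\|_{L_4(\TT)}\leqslant C\|u\|_k.
\end{equation}
The constants are independent of $k$, $u$, $y$. The one in (\ref{3.6}) depends on $C_0$.
\end{lemma}

\begin{proof}
By (\ref{3.1}), for each $b$,
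\begin{equation}\label{3.7}
\#\{n:\ |d_{b,n}|\leqslant L\}\leqslant CL^{1/2},\qquad L\geqslant1.
\end{equation}
Summing over dyadic values of $L$ we get $\sum_n(1+|d_{b,n}|)^{-1}\leqslant C(1+m_b)^{-1/2}$. Since the functions $\varphi_n$ are uniformly bounded, the Cauchy--Schwarz inequality yields (\ref{3.5}).

Let $\{e_j\}_{j\geqslant1}$ be a uniformly bounded orthonormal system and $2<p<\infty$. Paley's theorem \cite[Ch. XII, Sec. 5]{Z} states that
\[
\Big\|\sum_jc_je_j\Big\|_{L_p}^p\leqslant C\sum_jj^{p-2}|c_j|^p,
\]
where $C$ depends only on $p$ and the uniform bound. It implies
\begin{equation}\label{3.8}
\Big\|\sum_jc_je_j\Big\|_{L_p}^2\leqslant CS,\qquad S:=\sum_jj^{1-2/p}|c_j|^2.
\end{equation}
Indeed, it is enough to consider finite sums. We may assume that $|c_j|$ is non-increasing, since such a renumbering does not increase $S$. Then $j^{2-2/p}|c_j|^2\leqslant CS$, and
\[
j^{p-2}|c_j|^p=j^{1-2/p}|c_j|^2\big(j^{2-2/p}|c_j|^2\big)^{p/2-1}\leqslant CS^{p/2-1}j^{1-2/p}|c_j|^2.
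\]
Summation gives (\ref{3.8}).

By (\ref{3.4}) and (\ref{3.7}), at most $CL^{3/2}$ pairs $(b,n)$ satisfy $|d_{b,n}|\leqslant L$, $L\geqslant 1$. We number the pairs in the order of increasing $|d_{b,n}|$. The $j$-th pair then obeys $j^{2/3}\leqslant C(1+|d_{b,n}|)$, and (\ref{3.8}) with $p=6$ bounds the first term in (\ref{3.6}). If we number the vectors $b$ in the order of increasing $m_b$, the $j$-th one obeys $j\leqslant C_0(1+m_b)$. The bound for the second term follows from (\ref{3.8}) with $p=4$ and from (\ref{3.5}).
\end{proof}

\begin{lemma}\label{lm3}
Given $C_0>0$ and $\theta\in(0,\frac12]$, there exist a finite set $\Lambda_0\subset\Lambda\setminus\{0\}$ and a number $M\geqslant1$ with the following property. Suppose that $k$ satisfies (\ref{3.4}) and
\begin{equation}\label{3.9}
\max\{m_b(k),m_{b+q}(k)\}\geqslant M\quad\text{for all}\quad b\in\Lambda,\ q\in\Lambda_0.
\end{equation}
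Then each function $u$ in the kernel of $\Hz(k)-\la$ or of its adjoint obeys
\begin{equation}\label{3.10}
\sum_{b,n}|d_{b,n}(k)|\,|u_{b,n}|^2\leqslant2\theta\|u\|_{L_2(\Omega)}^2.
\end{equation}
\end{lemma}

\begin{proof}
We first choose $\Lambda_0$ and $M$ so that
\begin{equation}\label{3.11}
|w[u,v]|\leqslant\theta\|u\|_k\|v\|_k,\qquad u,v\in\mathcal{X}.
\end{equation}
The coefficients of $w$ have zero mean in $x$. Hence $V-\langle V\rangle$ can be approximated in $L_{3/2}(\Omega)$ by finite sums $\sum_{q\not=0}\E^{\iu q\cdot x}V_q(y)$ with bounded $V_q$. Likewise, $a_y-\langle a_y\rangle$ can be approximated in $L_2(\TT)$ by trigonometric polynomials without constant term. By (\ref{3.6}) and the H\"older inequality we can fix the approximations, independently of $k$, so that the remainders contribute at most $\frac\theta2\|u\|_k\|v\|_k$ to $|w[u,v]|$. Let $\Lambda_0$ be the set of the frequencies involved. For $q\in\Lambda_0$ and each $y$, the inequalities (\ref{3.5}), (\ref{3.9}) give
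\[
\Big|\int_\TT\E^{\iu q\cdot x}u\overline{v}\di x\Big|\leqslant\sum_b|u_b(y)|\,|v_{b+q}(y)|\leqslant CM^{-1/4}\|u\|_k\|v\|_k.
\]
Taking $M$ large, we arrive at (\ref{3.11}).

Let $(\Hz(k)-\la)u=0$. We define $v\in\mathcal{X}$ by multiplying each coefficient $u_{b,n}$ by a unimodular number so that $d_{b,n}u_{b,n}\overline{v_{b,n}}=|d_{b,n}||u_{b,n}|^2$. The form (\ref{3.2}) vanishes on this pair, and therefore
\[
\sum_{b,n}|d_{b,n}||u_{b,n}|^2\leqslant\theta\|u\|_k^2=\theta\|u\|^2_{L_2(\Omega)}+\theta\sum_{b,n}|d_{b,n}||u_{b,n}|^2.
\]
This proves (\ref{3.10}). For the adjoint operator we interchange the roles of $u$ and $v$.
\end{proof}

\section{Proof of Theorems~\ref{th1},~\ref{th2}}

Let $A$ be the area of a cell of $\Lambda$, and $\delta:=\min\{A/7,\,g,\,1\}$. For $q\in\Lambda\setminus\{0\}$ we introduce the \emph{slit}
\[
T_q:=\{\eta\in\RR^2:\ |q\cdot\eta|\leqslant\delta,\ \ |\eta|\geqslant|q|/3\}.
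\]
The slits form a locally finite family of closed sets, and $T_{jq}\subseteq T_q$ for non-zero integers $j$. Their key property is
\begin{equation}\label{4.1}
T_q\cap T_{q'}=\emptyset\quad\text{if $q$ and $q'$ are not parallel.}
\end{equation}
Indeed, a common point $\eta$ would satisfy
\[
A|\eta|\leqslant|\det(q,q')|\,|\eta|=\big|(q\cdot\eta)q'-(q'\cdot\eta)q\big|\leqslant6\delta|\eta|,
\]
which contradicts the choice of $\delta$.

\begin{lemma}\label{lm4}
There exist a finite set $\Lambda_0\subset\Lambda\setminus\{0\}$ and numbers $R_0$, $M$ such that for each $k\in\Sigma_\la$ the vector $\IM k$ lies either in one of the slits or in the set
\[
D:=\{\eta:\ |\eta|\leqslant R_0\}\cup\bigcup_{q\in\Lambda_0}\{\eta:\ |q\cdot\eta|\leqslant M\}.
\]
\end{lemma}

\begin{proof}
We let $R_0:=1+2|\nu_1|^{1/2}$. Suppose that $k=\xi+\iu\eta$, $R:=|\eta|>R_0$, and $\eta$ lies in no slit. By (\ref{3.3}), the inequality $m_b\leqslant L$ implies
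\[
|\xi+b|^2\leqslant L+\tfrac54R^2,\qquad |\eta\cdot(\xi+b)|\leqslant L/2.
\]
For $L\geqslant R^2$ the first inequality gives $\mathcal{N}(k,L)\leqslant CL$. For $0<L\leqslant R^2$ it shows that two different vectors $b$ with $m_b\leqslant L$ differ by a vector $q$ with $|q|\leqslant3R$. Since $\eta\notin T_q$, the corresponding numbers $\eta\cdot(\xi+b)$ differ by more than $\delta$. Hence $\mathcal{N}(k,L)\leqslant1+L/\delta$, and also $\mathcal{N}(k,\delta)\leqslant1$. Thus (\ref{3.4}) holds with a constant $C_0$ independent of $k$. Moreover, by (\ref{3.1}),
\begin{equation}\label{4.2}
|d_{b,n}(k)|\leqslant\delta\quad\text{for at most one pair } (b,n).
\end{equation}

We take $\Lambda_0$ and $M$ from Lemma~\ref{lm3} for this $C_0$ and for $\theta=\delta/8$. Assume in addition that $\eta\notin D$ and $k\in F_\la$. We have to show that $k$ is regular. Condition (\ref{3.9}) holds, since
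\[
|\IM d_{b+q,n'}-\IM d_{b,n}|=2|q\cdot\eta|>2M,\qquad q\in\Lambda_0.
\]
Let $u$ and $v$ be any elements of the kernels of $\Hz(k)-\la$ and of its adjoint, normalized in $L_2(\Omega)$. By (\ref{3.10}),
\begin{equation}\label{4.3}
\sum_{b,n}|d_{b,n}||u_{b,n}|^2\leqslant\frac\delta4,\qquad \sum_{b,n}|d_{b,n}||v_{b,n}|^2\leqslant\frac\delta4.
\end{equation}
The pairs with $|d_{b,n}|>\delta$ therefore carry at most $1/4$ of the squared norm of each of these functions. So the pair in (\ref{4.2}) exists and carries at least $3/4$. In particular, the corresponding coefficient vanishes for no non-zero element of either kernel, and both kernels are one-dimensional. It also follows that $|(u,v)_{L_2(\Omega)}|\geqslant\frac34-\frac14=\frac12$.

By (\ref{3.3}) we have $\eta\cdot(k+b)=\iu R^2+\frac12\IM d_{b,n}$. Hence the vector (\ref{2.2}) satisfies
\[
\eta\cdot J=\iu R^2(u,v)_{L_2(\Omega)}+\frac12\sum_{b,n}\IM d_{b,n}\;u_{b,n}\overline{v_{b,n}}.
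\]
In view of (\ref{4.3}) we obtain $|\eta\cdot J|\geqslant R^2/2-\delta/8>0$.
\end{proof}

The next lemma shows that the Fermi curve cannot follow a complex line with a real direction.

\begin{lemma}\label{lm5}
Fix any orthonormal coordinates in $\RR^2$ and a number $\varkappa\in\CC$. For each sufficiently large $\tau$ there exists $k_1\in\CC$ with $\tau\leqslant\IM k_1\leqslant\tau+1$ such that
\[
(k_1,k_2)\notin F_\la\quad\text{whenever}\quad|k_2-\varkappa|\leqslant\tau^{-1}.
\]
\end{lemma}

\begin{proof}
Let $k=(k_1,\varkappa)$, where $k_1$ ranges over the square $K:=[0,1]+\iu[\tau,\tau+1]$. The constants below are independent of $k_1$, $\tau$ and $L$. By (\ref{3.3}),
\begin{equation}\label{4.4}
|b|^2+n^2\leqslant C\big(\tau^2+|d_{b,n}(k)|\big).
\end{equation}
Hence $\mathcal{N}(k,L)\leqslant CL$ for $L\geqslant\tau^2$. If $|d_{b,n}|\leqslant L\leqslant\tau^2$, then $|b|\leqslant C\tau$, and the formula for $\IM d_{b,n}$ gives $|b_1|\leqslant C(1+L/\tau)$. Counting lattice points in a rectangle, we conclude that
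\begin{equation}\label{4.5}
\mathcal{N}(k,L)\leqslant CL\quad\text{for all}\quad L\geqslant\tau,\ k_1\in K.
\end{equation}

Let now $L\leqslant2\tau$, and suppose that $|d_{b,n}|\leqslant L$ for some $k_1\in K$. Then
\[
|b_1|\leqslant C,\qquad |b|^2+\frac{\pi^2n^2}{\ell^2}=\tau^2+\mathcal{O}(\tau).
\]
The point $(b,\pi n/\ell)$ of a fixed three-dimensional lattice thus lies at a bounded distance from a circle of radius $\tau$. There are at most $C\tau$ such points. For each of them the function $k_1\mapsto d_{b,n}$ is injective on $K$, and its derivative has modulus at least $2\tau$. So the subset of $K$ on which $|d_{b,n}|\leqslant L$ has area at most $CL^2/\tau^2$. Therefore the mean value of $\mathcal{N}(k,L)$ over $K$ does not exceed $CL^2/\tau$.

It follows that the function
\[
\tau^{1/2}\mathcal{N}(k,\tau^{1/4})+\sum_{j:\ 1\leqslant2^j\leqslant2\tau}2^{-j}\mathcal{N}(k,2^j)
\]
has mean value at most $C$. We fix $k_1\in K$ at which it does not exceed its mean value. For large $\tau$ we then have $\mathcal{N}(k,\tau^{1/4})=0$. Together with (\ref{4.5}) we also get $\mathcal{N}(k,L)\leqslant CL$ for all $L\geqslant1$.

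Let $k'=(k_1,k_2)$, $|k_2-\varkappa|\leqslant\tau^{-1}$. Since $|d_{b,n}(k)|>\tau^{1/4}$, the estimate (\ref{4.4}) gives, for large $\tau$,
\[
|d_{b,n}(k')-d_{b,n}(k)|\leqslant C\tau^{-1}(1+|b|)\leqslant\tfrac12|d_{b,n}(k)|.
\]
Hence $k'$ satisfies (\ref{3.4}) with $C_0$ independent of $\tau$, and $m_b(k')\geqslant\tau^{1/4}/2$ for all $b$. For large $\tau$ Lemma~\ref{lm3} applies with $\theta=1/2$. For each $u\in\ker(\Hz(k')-\la)$ it yields $\frac12\tau^{1/4}\|u\|^2_{L_2(\Omega)}\leqslant\|u\|^2_{L_2(\Omega)}$, so that $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Assume that $\Sigma_\la$ has an accumulation point. By Lemma~\ref{lm1}, the union $Z$ of its irreducible components of positive dimension is then a non-empty $\Lambda$-invariant analytic set. It has pure dimension one, because $F_\la\not=\CC^2$ by Lemma~\ref{lm5}. The manifold $\CC^2/\Lambda\cong(\CC\setminus\{0\})^2$ contains no compact analytic curves, and thus the set $\IM Z\subset\RR^2$ is unbounded.

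We first isolate an end of $Z$. We claim that there exist a vector $q\in\Lambda$, orthonormal coordinates in which $q=(0,\beta)$, $\beta>0$, a number $\tau_0$, and a non-empty $\Lambda$-invariant set $Z'$ such that
\begin{equation}\label{4.6}
\begin{gathered}
Z'\ \text{is open and closed in}\ Z\cap\{\IM k_1>\tau_0\},\\
\IM k_2\ \text{is bounded on}\ Z'.
\end{gathered}
\end{equation}
Let $\rho:=\delta/\min\{|q|:q\in\Lambda\setminus\{0\}\}$. Each slit $T_q$ lies within distance $\rho$ of the line $q\cdot\eta=0$. We consider two cases.

Suppose that all of $\IM Z$ lies within distance $2\rho+2$ of the set $D$ from Lemma~\ref{lm4}. Outside a large disk, $\IM Z$ is then covered by finitely many mutually separated half-strips, each orthogonal to a vector of $\Lambda_0$. One of them contains an unbounded part of $\IM Z$. We direct the first axis along this half-strip and take $\tau_0$ large. The points of $Z\cap\{\IM k_1>\tau_0\}$ whose imaginary parts lie in this half-strip form the required set $Z'$.

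Suppose now that a point $\eta^*\in\IM Z$ is at distance greater than $2\rho+2$ from $D$. By Lemma~\ref{lm4}, $\eta^*\in T_q$ for some primitive vector $q$. We choose the coordinates so that $q=(0,\beta)$ and $\eta_1^*>0$, and we let
\[
\tau_0:=\eta_1^*-1>0,\qquad T':=T_q\cap\{\eta_1>\tau_0\}.
\]
The distance from $(\tau_0,0)$ to $D$ exceeds $\rho+1$. Since $D$ is star-shaped with respect to the origin, the same is true for all points $(\tau,0)$, $\tau\geqslant\tau_0$. Hence $T'$ does not meet the closed set $D$. By (\ref{4.1}) it does not meet the union of the slits $T_{q'}$ with $q'$ not parallel to $q$, and this union is closed as well. All remaining slits are contained in $T_q$. By Lemma~\ref{lm4}, the set $Z':=\{k\in Z:\IM k\in T'\}$ therefore satisfies (\ref{4.6}). The claim is proven.

We next show that this end approaches a line. We introduce the variable $z:=\E^{2\pi\iu k_2/\beta}$. Since $Z'$ is invariant under the shift by $q$, in the variables $(k_1,z)$ it becomes an analytic subset of $\{\IM k_1>\tau_0\}\times\CC$ of pure dimension one, on which $c\leqslant|z|\leqslant C$. Its projection to the half-plane $\IM k_1>\tau_0$ is proper. Hence it is a finite branched covering of this half-plane \cite[Ch. 1]{Ch}, and it is the zero set of a unique polynomial
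\[
P(k_1,z)=z^m+c_1(k_1)z^{m-1}+\ldots+c_m(k_1),\qquad m\geqslant1,
\]
with holomorphic coefficients and with simple roots for generic $k_1$. The coefficients are bounded, and $|c_m|$ is bounded away from zero.

Take a vector $(\omega,\omega')\in\Lambda$ with $\omega>0$. The shift by this vector preserves $Z'$ and multiplies $z$ by the unimodular number $\zeta:=\E^{2\pi\iu\omega'/\beta}$. Hence $c_j(k_1+\omega)=\zeta^jc_j(k_1)$, and
\[
c_j(k_1)=\sum_{s\in\mathbb{Z}}c_{j,s}\,\E^{\iu(\vartheta_j+2\pi s/\omega)k_1},\qquad 0\leqslant\vartheta_j<2\pi/\omega.
\]
Since $c_j$ is bounded, $c_{j,s}=0$ for $s<0$. Thus each coefficient converges to a constant as $\IM k_1\to+\infty$, exponentially fast and uniformly in $\RE k_1$. The limit of $c_m$ is non-zero, so the limiting polynomial has a root $z_*=\E^{2\pi\iu\varkappa/\beta}$ with some $\varkappa\in\CC$.

The value $P(k_1,z_*)$ is exponentially small, and therefore $P(k_1,\cdot)$ has a root exponentially close to $z_*$. This means that for \emph{every} $k_1$ with sufficiently large imaginary part there is a point
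\[
(k_1,k_2)\in Z'\subset F_\la,\qquad |k_2-\varkappa|\leqslant C\E^{-c\IM k_1}.
\]
This contradicts Lemma~\ref{lm5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Theorem~\ref{th1} the set $(\Sigma_\la\cap\RR^2)/\Lambda$ is finite. Let $k$ be a real point outside $\Sigma_\la$ and $\la_j(k)=\la$. This eigenvalue of the self-adjoint operator $\Hz(k)$ is simple, and in (\ref{2.2}) we can take $v=u$, $\|u\|_{L_2(\Omega)}=1$. Hence $\la_j$ is analytic near $k$, and $\nabla\la_j(k)=2J\not=0$. Such a point is not a point of extremum.
\end{proof}

\section{Proof of Theorems~\ref{th3},~\ref{th4}}

Let $\mu$ be the midpoint of the lacuna and $2r$ its length. In this section norms and inner products without a subscript are those of $L_2(\Pi)$. On $\Dom\Hz$ we define the non-negative form
\[
\mathfrak{q}[u]:=\|(\Hz-\mu)u\|^2-r^2\|u\|^2.
\]
Suppose that $\Hz-\Lp$ is self-adjoint on $\Dom\Hz$. By the spectral theorem, the rank of its spectral projection for $(\mu^-,\mu^+)$ equals the supremum of the dimensions of the subspaces of $\Dom\Hz$ on which the form
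\begin{equation}\label{5.1}
\begin{aligned}
\mathfrak{q}_{\Lp}[u]&:=\|(\Hz-\Lp-\mu)u\|^2-r^2\|u\|^2\\
&\phantom{:}=\mathfrak{q}[u]-2\RE\big((\Hz-\mu)u,\Lp u\big)+\|\Lp u\|^2
\end{aligned}
\end{equation}
is negative definite.

\begin{lemma}\label{lm6}
There exists a subspace $\mathcal{Y}\subset\Dom\Hz$ of finite codimension such that for each bounded open set $Q\subset\Pi$
\[
|u|_Q^2\leqslant C(Q)\,\mathfrak{q}[u],\qquad u\in\mathcal{Y}.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{th2} there are, modulo $\Lambda$, finitely many real points $k^i$ at which $\mu^-$ or $\mu^+$ is an eigenvalue of $\Hz(k)$. We choose a cell $B$ of $\Lambda$ containing them in its interior. We employ the Floquet representation
\[
u=\int_B\E^{\iu k\cdot x}\widehat{u}(k)\di k,\qquad
\mathfrak{q}[u]=c\int_B\big\|p(\Hz(k))^{1/2}\widehat{u}(k)\big\|_{L_2(\Omega)}^2\di k,
\]
where $p(t):=(t-\mu^-)(t-\mu^+)$.

Let $B_i\subset B$ be small disjoint disks centered at $k^i$. For $k\in B_i$ let $P_i(k)$ be the spectral projection of $\Hz(k)$ for the eigenvalues tending to $\mu^-$ or $\mu^+$ as $k\to k^i$. The operators $P_i(k)$ and $\Hz(k)P_i(k)$ are analytic in $k$. The determinant of $p(\Hz(k))$ on the range of $P_i(k)$ is a real analytic function vanishing only at $k^i$. By the \L ojasiewicz inequality \cite{Lo}, near an isolated zero the modulus of such a function is bounded below by a power of the distance to this zero. Hence for some $m\in\mathbb{N}$
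\begin{equation}\label{5.2}
p(\Hz(k))\geqslant c|k-k^i|^{2m}\quad\text{on the range of } P_i(k),\quad k\in B_i.
\end{equation}
All other eigenvalues of $\Hz(k)$, $k\in B$, are uniformly separated from $[\mu^-,\mu^+]$. For them we have $p(t)\geqslant c(1+t^2)$.

Let $\phi_{il}$ be a basis in the range of $P_i(k^i)$. We write
\begin{gather*}
P_i(k)\widehat{u}(k)=\sum_lf_{il}(k)P_i(k)\phi_{il},\\
u=u^0+\sum_{i,l}u^{il},\qquad u^{il}:=\int_{B_i}f_{il}(k)\,\E^{\iu k\cdot x}P_i(k)\phi_{il}\di k.
\end{gather*}
The above estimates imply
\begin{equation}\label{5.3}
\|u^0\|^2+\|\Hz u^0\|^2+\sum_{i,l}\int_{B_i}|k-k^i|^{2m}|f_{il}(k)|^2\di k\leqslant C\mathfrak{q}[u].
\end{equation}
We define $\mathcal{Y}$ by requiring that each $f_{il}$ be orthogonal in $L_2(B_i)$ to all polynomials of degree less than $m$. These are finitely many conditions, and they do not involve $Q$.

The functions $\E^{\iu k\cdot x}P_i(k)\phi_{il}$ and $\E^{\iu k\cdot x}\Hz(k)P_i(k)\phi_{il}$ are analytic in $k$ with values in $L_2(Q)$. If $u\in\mathcal{Y}$, their Taylor polynomials of degree $m-1$ at $k^i$ do not contribute to the integrals for $u^{il}$ and $\Hz u^{il}$. Thus
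\[
|u^{il}|_Q\leqslant C(Q)\int_{B_i}|k-k^i|^m|f_{il}(k)|\di k.
\]
It remains to apply the Cauchy--Schwarz inequality and (\ref{5.3}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By (\ref{2.3}), (\ref{5.1}) and Lemma~\ref{lm6}, for small $\e$ we have
\[
\mathfrak{q}_{\e\Lp_\e}[u]\geqslant\mathfrak{q}[u]-C\e|u|_Q^2\geqslant0,\qquad u\in\mathcal{Y}.
\]
Hence we can take $N$ to be the codimension of $\mathcal{Y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $\chi=\chi(x)$ be a smooth real compactly supported function equal to one on the support of $U$, and let $Q$ contain the support of $\chi$ in $\Pi$. The value of the form (\ref{2.1}) at $\chi u$ is $\RE(\Hz u,\chi^2u)+\|u\nabla\chi\|^2$. Therefore $\|\chi u\|_{W_2^1(\Pi)}\leqslant C|u|_Q$, and the set $\{Uu:|u|_Q\leqslant1\}$ is precompact in $L_2(\Pi)$. So for each $\theta>0$ there is an orthogonal projection $E$ of finite rank such that $\|Uu-EUu\|\leqslant\theta|u|_Q$. If $\theta$ is small, $u\in\mathcal{Y}$ and $EUu=0$, then
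\[
\mathfrak{q}_U[u]\geqslant\mathfrak{q}[u]-C\theta|u|_Q^2\geqslant0.
\]
These functions $u$ form a subspace of finite codimension, which proves the first statement.

For the second statement we use logarithmic trial functions. This is the usual variational way to obtain weakly coupled states in the plane, cf. \cite{Si}, \cite{YL}. Let $\phi\in\ker(\Hz(k^i)-\mu^+)$ and $\psi:=\E^{\iu k^i\cdot x}\phi$. By $P_i^+(k)$ we denote the part of $P_i(k)$ corresponding to $\mu^+$. The analytic family $(\Hz(k)-\mu^+)P_i^+(k)$ is non-negative and vanishes at $k^i$, so it is of order $\mathcal{O}(|k-k^i|^2)$. For small $s>0$ we let
\[
\psi_s:=\frac{1}{2\pi|\ln s|}\int_{s^2<|k-k^i|<s}\frac{\E^{\iu k\cdot x}P_i^+(k)\phi}{|k-k^i|^2}\di k.
\]
Then $\psi_s\in\Dom\Hz$ and $\mathfrak{q}[\psi_s]=\mathcal{O}(|\ln s|^{-1})$. Moreover, $\psi_s\to\psi$ and $\Hz\psi_s\to\mu^+\psi$ in $L_2(Q)$ as $s\to0$. We extend the map $\psi\mapsto\psi_s$ linearly to the $N^+$-dimensional span of all such functions $\psi$. By (\ref{5.1}), on this span
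\[
\mathfrak{q}_U[\psi_s]\xrightarrow[s\to0]{}-\int_\Pi U(2r-U)|\psi|^2\di x\di y.
\]
A $W^1_{2,loc}$-solution of a Schr\"odinger equation with a potential in $L_{3/2,loc}$ in a three-dimensional domain cannot vanish on an open set unless it is zero \cite{JK}. Hence the limiting form is negative definite. The same is then true for $\mathfrak{q}_U[\psi_s]$ with small $s$, and the proof is complete.
\end{proof}

\section{Examples}

\textbf{1. Crystalline film.} Let $V$ be bounded except for finitely many Coulomb singularities in each cell, with arbitrary charges and positions. Then $V\in L_p(\Omega)$ for all $p<3$, and Theorems~\ref{th1}--\ref{th4} apply. As $\Lp_\e$ one can take any uniformly bounded family of self-adjoint operators in $L_2(Q)$, extended by zero. This covers potentials, integral operators and operators of finite rank.

\medskip

\textbf{2. Scalar waves in a periodic slab.} Consider the problem $-\Delta u=\la\varrho u$ in $\Pi$ with the Dirichlet or Neumann condition. Here $\varrho$ is a measurable periodic function lying between two positive constants. The Fermi curve of this problem at the level $\la$ coincides with that of the potential $-\la\varrho$ at the level zero. At a real regular point the gradient of the band function equals $2J/(\varrho u,u)_{L_2(\Omega)}$. Hence the conclusion of Theorem~\ref{th2} holds for every such medium, in particular for piecewise constant ones.

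\medskip

\textbf{3. Matrix potential.} The simplicity of the transversal eigenvalues was essential for (\ref{4.2}). We show that the presence of only two periods does not suffice by itself. Namely, a Schr\"odinger operator in the plane with a Hermitian matrix potential can have a whole circle of stationary points at one energy.

Let $e_0,e_1,e_2,e_3,f_0,f_3$ be an orthonormal basis in $\CC^6$. We define a normal matrix $S$ and a Hermitian matrix $Y$ by
\begin{gather*}
Se_j=e_{j-1}\quad(j \bmod 4),\qquad Sf_0=Sf_3=0,\\
Ye_1=e_1,\quad Ye_2=e_2,\qquad Ye_j=f_j,\quad Yf_j=e_j\quad(j=0,3).
\end{gather*}
We write $4S=A_1+\iu A_2$. The Hermitian matrices $A_1$, $A_2$ commute, and their eigenvalues lie in $4\mathbb{Z}$. With $x\cdot A:=x_1A_1+x_2A_2$, the potential
\[
\mathcal{V}(x):=\E^{-\iu x\cdot A}\big(4Y-16S^*S\big)\E^{\iu x\cdot A}
\]
is a Hermitian trigonometric polynomial with the lattice of periods $\frac\pi2\mathbb{Z}^2$. On the Bloch waves $\E^{\iu k\cdot x}\E^{-\iu x\cdot A}v$, $k\in\RR^2$, $v\in\CC^6$, the operator $-\Delta+\mathcal{V}$ acts as the matrix
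\[
\mathcal{M}(k):=|z|^2-4(\overline{z}S+zS^*)+4Y,\qquad z:=k_1+\iu k_2.
\]

Let $|z|=1$ and $v:=f_0+ze_1+z^2e_2+z^3f_3$. Then
\[
(\overline{z}S+zS^*)v=e_0+ze_1+z^2e_2+z^3e_3=Yv,
\]
and hence $\mathcal{M}(k)v=v$. This eigenvalue of $\mathcal{M}(k)$ is simple. Indeed, the $f_0$- and $f_3$-components of the equation $\mathcal{M}(k)v'=v'$ say that $v'$ is orthogonal to $e_0$ and $e_3$. The remaining components determine $v'$ by its coefficient at $e_1$.

The tangential derivative of this eigenvalue on the unit circle is zero, since the eigenvalue is constant there. Its radial derivative equals
\[
|v|^{-2}\Big(2|v|^2-4\big((\overline{z}S+zS^*)v,v\big)_{\CC^6}\Big)=\tfrac14(2\cdot4-4\cdot2)=0.
\]
Thus an analytic branch of the dispersion relation equals $1$ and has zero gradient at every point of the circle $|k|=1$.

\end{document}
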